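\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\T}{\mathcal T}
\newcommand{\Hk}{\mathcal H}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\op}[1]{\textnormal{\textsc{#1}}}

\title{Optimal redundancy for labeled trees\\ compressed to high-order entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many bits beyond the $k$-th order entropy are needed to query a labeled tree in a given time.
Let the tree have $n$ nodes and an alphabet of size $\sigma\le n^{1-\Omega(1)}$, let $\Hk_k$ be the joint $k$-th order entropy of its labels and degrees, and put $\kappa=k\log\sigma$.
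Ga\'nczorz (2018) supports navigation in constant time using $\Hk_k+O\bigl(n\log\sigma\cdot\frac{\kappa+\log\log n}{\log n}\bigr)$ bits.
We replace the fraction by any constant power of it, and we include level ancestor queries at no extra cost.
More generally, we show that the optimal query time for redundancy $O(n\log\sigma/R)$ is
\[
\Theta\left(1+\frac{\log R}{\log\frac{\log n}{\kappa+1}}\right),
\]
provided that $\kappa$ is at most a small constant times $\log n$ and $\log R\le\max\{\kappa,\log^{1-\varepsilon}n\}$.
The matching lower bound holds in the cell-probe model.
It implies that constant time and redundancy $o(n\log\sigma)$ can be achieved together if and only if $k=o(\log_\sigma n)$.
We prove that this restriction is necessary also for random access to strings.
\end{abstract}

\section{Introduction}

XML documents, parse trees and tries are labeled trees, and they are often too large to be kept in pointer form.
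We would like to compress them and still navigate them quickly.
The price of navigation is the \emph{redundancy}: the number of bits that a data structure uses beyond the entropy of its input.

Ferragina et al.~\cite{FLMM} defined the $k$-th order entropy of labels, in which a label is predicted from the labels of its $k$ nearest ancestors.
Jansson et al.~\cite{JSS} measured the shape of a tree by the entropy of its degrees.
Ga\'nczorz~\cite{G} combined the two into a smaller measure, which we denote by $\Hk_k$.
For $n$ nodes and an alphabet of size $\sigma$ he obtained constant query time with redundancy
\begin{equation}\label{eq:old}
O\left(n\log\sigma\cdot\frac{\kappa+\log\log_\sigma n}{\log n}\right),\qquad\text{where }\kappa=k\log\sigma .
\end{equation}
Level ancestor queries cost $O(n(\log\log n)^2/\log_\sigma n)$ further bits.
His second structure has redundancy $O(n\log\log n/\log_\sigma n)$ for $\kappa\le(1-\Omega(1))\log n$, but its queries take $O(\log n/\log\log n)$ time.
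Later work compared tree entropies~\cite{HLS}, gave universal codes for tree shapes with $o(n)$ redundancy~\cite{MNSW}, and treated tries~\cite{CT}.
To our knowledge, \eqref{eq:old} is still the best constant-time bound relative to $\Hk_k$.

Much smaller redundancy is known when there are no contexts.
P\v{a}tra\c{s}cu~\cite{P} achieved $n/\log^t n$, for any constant $t$, for rank and select.
Navarro and Sadakane~\cite{NS} did the same for unlabeled trees, and Tsur~\cite{Tsur} for unlabeled trees compressed to their degree entropy.
For rank this is optimal, by a theorem of P\v{a}tra\c{s}cu and Viola~\cite{PV}.
Viola, Weinstein and Yu~\cite{VWY} studied walks on a graph of constant size, and noted that a walk on a long cycle inherits the hardness of rank.

Long contexts are the main difficulty.
The bound~\eqref{eq:old} is $o(n\log\sigma)$ only for $k=o(\log_\sigma n)$, although the entropy remains meaningful up to $k=(1-\Omega(1))\log_\sigma n$.
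The same restriction appears in the constant-time representations of strings~\cite{SG,GN,FV}, and Grossi et al.~\cite{GRRV} avoid it by giving up constant time.
It is known to be necessary for methods that parse the input and apply a zeroth order coder to the phrases~\cite{G2}.
This leaves open whether some other method can remove it.

\paragraph{Our contribution}
We start with a data structure that has redundancy $O(n\log\sigma/R)$ for a parameter $R$ (Theorem~\ref{thm:upper}).
In constant time it achieves redundancy
\[
O\left(n\log\sigma\cdot\Bigl(\frac{\kappa+\log\log n}{\log n}\Bigr)^{t}\right)
\]
for every constant $t$ and all $k$, with level ancestors included.
For $\kappa\le\log^{1-\varepsilon}n$ this is $n/\log^{a}n$ for any desired constant $a$.
When $\kappa$ is a small constant times $\log n$, redundancy $n/\log^a n$ is achieved with $O(\log\log n)$ time.
The construction uses the clustering of~\cite{G}, and inside a cluster it follows Tsur's extension~\cite{Tsur} of P\v{a}tra\c{s}cu's recursive encoding.
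What we add is a decomposition that carries contexts through the recursion without loss.

Then we show that this trade-off is the right one.
Merely reading a label with $t$ probes, for $t$ up to $\Theta(\kappa)$, requires redundancy $n\log\sigma/(2\log n/\kappa)^{O(t)}$ (Theorem~\ref{thm:lower}).
Hence the restriction $k=o(\log_\sigma n)$ cannot be removed by any constant-time structure.
A slightly weaker bound, with the same consequence, holds for strings (Theorem~\ref{thm:string}).
Together with~\cite{PV}, which covers short contexts, this determines the optimal query time up to a constant factor (Theorem~\ref{thm:tight}).

Our lower bound reveals frequently probed cells, as in~\cite{PV}, and erases random cells, as in cell sampling~\cite{PTW,L}.
The new ingredients are an erasure inequality that tolerates one-bit answers, and a tree source that is hard at every scale.
A trade-off of the same exponential kind was recently proved, by a different argument, for static retrieval~\cite{HKLYZZ}.

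\section{Definitions}\label{sec:def}

The input $\T$ is a rooted ordered tree with $n$ nodes and labels from an alphabet of size $\sigma\ge2$.
We assume that $n$ is large enough, and logarithms are binary.
We use the word RAM with words of $w=\Theta(\log n)$ bits, where $w\ge\log n$ and a word can hold an address.

Nodes are named by their preorder numbers.
The \emph{operations} are \op{label}, \op{degree}, \op{depth}, \op{parent}, \op{child}$(v,i)$, \op{childrank}, \op{level\_ancestor}, \op{lca}, \op{subtree\_size} and \op{leaf\_rank}.
The last one counts the leaves that precede a node in preorder.
The first child and the next sibling are obtained from these.

\paragraph{Mixed entropy}
Let $l_v$ and $d_v$ be the label and the number of children of a node $v$.
Its \emph{context} $K_v$ consists of the last $k$ labels on the path from the root to the parent of $v$, or of all of them if there are fewer.
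Writing $\prob$ for empirical probabilities in $\T$, we put
\[
\Hk_k=-\sum_{v\in\T}\log\prob(l_v,d_v\mid K_v).
\]
A structure has \emph{redundancy} $r$ if it takes at most $\Hk_k+r$ bits on every input with $n$ nodes.
We use Gibbs' inequality in the following form.

\begin{lemma}\label{lem:gibbs}
If $q\ge0$ and $\sum_{l,d}q(l,d\mid K)\le1$ for every $K$, then $\Hk_k\le-\sum_v\log q(l_v,d_v\mid K_v)$.
\end{lemma}

In particular $\Hk_k$ does not increase with $k$, and $q=2^{-d-1}/\sigma$ gives $\Hk_0\le n\log\sigma+2n$.

The measures $nH_k(L)$, $nH(\T)$, $nH_k(\T|L)$ and $nH_k(L|\T)$ used in~\cite{G} are the analogous sums for $\prob(l_v\mid K_v)$, $\prob(d_v)$, $\prob(d_v\mid K_v,l_v)$ and $\prob(l_v\mid K_v,d_v)$.
The chain rule and Lemma~\ref{lem:gibbs} give
\[
\Hk_k=nH_k(L)+nH_k(\T|L)\le nH(\T)+nH_k(L|\T)\le nH(\T)+nH_k(L).
\]
So a bound in terms of $\Hk_k$ implies all three forms of the bound in~\cite{G}.

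\paragraph{Strings}
The $k$-th order entropy $nH_k(S)$ of a string $S$ is the label entropy $nH_k(L)$ of the path that spells $S$.
It is at most the value $\Hk_k$ of that path.

\section{Tree clustering}\label{sec:cluster}

In Sections~\ref{sec:cluster}--\ref{sec:app} we fix a constant $\alpha\in(0,1/2]$ and assume $\sigma\le n^{1-\alpha}$.
For an integer $R\ge2$ we put
\[
\lambda=\kappa+\log R+\log\log n,\qquad
m_0=\max\{1,\lfloor\tfrac1{10}\log_\sigma n\rfloor\},\qquad
m=Rm_0,\qquad
B=\lfloor\delta\log n/\lambda\rfloor,
\]
where $\delta>0$ is a small absolute constant.
We assume $\lambda\le c\log n$ for a small enough constant $c=c(\alpha)$, so that in particular $B\ge4$.
Note that $m$, $B$ and $\sigma^k$ are at most $2^\lambda$.
The query time will be $O(t)$, where $t=1+\log R/\log B$.

\paragraph{Clustering}
The first step is taken from~\cite{G}.

\begin{lemma}[{\cite[Lemma 2]{G}}]\label{lem:clusters}
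For $m\le n$ the nodes of $\T$ can be partitioned into clusters so that:
\begin{enumerate}[(C1)]
\item there are $O(n/m)$ clusters, each with fewer than $2m$ nodes;
\item each cluster induces a forest whose roots are consecutive siblings in $\T$;
\item the children of a node lie either all in its cluster or all outside it.
\end{enumerate}
\end{lemma}

A node with children outside its cluster is a \emph{port}.
Each port is the parent of the roots of some cluster, so there are $O(n/m)$ ports.
We can afford $O(\log n)$ bits per cluster and per port, since $(n/m)\log n=O(n\log\sigma/R)$.
The task is to lose no more than that inside a cluster.

The \emph{symbol} of a port is $\bot$, and the symbol of any other node $v$ is $(l_v,d_v)$.
Define
\[
q(\bot\mid K)=1/n,\qquad q(l,d\mid K)=(1-1/n)\,\prob(l,d\mid K),
\]
where $\prob(\cdot\mid K)=0$ if $K$ does not occur in $\T$.
A symbol $a$ is \emph{allowed} in context $K$ if $q(a\mid K)>0$.
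Its \emph{cost} is then the integer $\lceil-R\log q(a\mid K)\rceil$, which is $O(R\log n)$.

\paragraph{Pieces}
We view a cluster as a binary tree, in which the left child of a node is its first child and the right child is its next sibling.
This preserves the preorder.
The \emph{state} $(K,e,s)$ of a node consists of its context, its depth in the cluster, and the number of its right siblings in the cluster.
A node in state $(K,e,s)$ obeys two rules:
\begin{enumerate}[(S1)]
\item it has a left child exactly when its symbol is $(l,d)$ with $d>0$, and this child has state $(K',e+1,d-1)$, where $K'$ is $Kl$ cut to its last $k$ letters;
\item it has a right child exactly when $s>0$, and this child has state $(K,e,s-1)$.
\end{enumerate}

\begin{definition}[Piece and type]
A \emph{piece} is a binary tree of $1$ to $2m$ nodes that obeys (S1) and (S2).
Each node has a state with $0\le e,s\le 2m$ and an allowed symbol.
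A child may be a \emph{hole}, which has such a state but no symbol and no children, and which is not counted as a node.
A piece has at most one hole, unless it has only one node.

The holes cut the preorder list of the nodes into at most three, possibly empty, \emph{segments}.
The \emph{type} of a piece records the state of its root, the states of its holes in order, and its total cost.
It also records four values for each segment: its length, its least depth $e$, the number of nodes of that depth, and the number of symbols of the form $(l,0)$.
The set of all pieces of type $\tau$ is denoted by $\Pc_\tau$.
\end{definition}

Every cluster is a piece without holes.
A piece is \emph{small} if it has at most $m_0$ nodes, and \emph{large} otherwise.

We split a large piece with $x$ nodes as follows.
Mark every $\lceil x/B\rceil$-th node in preorder, mark the hole if there is one, and close the marked set under lowest common ancestors in the binary tree.
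The \emph{subpieces} are the single marked nodes and the connected components of the unmarked nodes.
The \emph{pattern} of the piece lists the types of the subpieces, says which of them are marked, and says which subpiece fills which hole.
A small piece has no subpieces and is its own pattern.

\begin{lemma}\label{lem:pieces}
\begin{enumerate}[(a)]
\item There are $2^{O(\lambda)}$ types, and $O(n^{1-\alpha})$ small pieces of any given type.
\item A large piece with $x$ nodes has $O(B)$ subpieces, each a piece with at most $\max\{1,2x/B\}$ nodes.
\item Replacing the subpieces by any pieces of the same types gives a piece with the same type and the same pattern.
\end{enumerate}
\end{lemma}

By (b), the recursive splitting of a cluster has depth $O(t)$.
By (c), a piece of type $\tau$ corresponds bijectively to a pattern of that type together with an arbitrary choice of a piece for each type listed in the pattern.
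This bijection is what prevents a loss at the boundaries of subpieces.

\section{Entropy estimation}\label{sec:entropy}

It is enough to identify each cluster among the pieces of its type.

\begin{lemma}\label{lem:entropy}
Let $\tau(F)$ be the type of a cluster $F$. Then
$\sum_F\log|\Pc_{\tau(F)}|\le\Hk_k+O(n\log\sigma/R)$.
\end{lemma}

The reason is that a type records the cost, so Kraft's inequality bounds the number of its pieces.
Putting a rounded cost into the type is the device of~\cite{P,Tsur}.

\section{Application: a data structure for labeled trees}\label{sec:app}

The structure has three parts:
\begin{enumerate}[(T1)]
\item the type and the code of each cluster;
\item tables shared by all clusters;
\item $O(1)$ words per cluster for moving between clusters.
\end{enumerate}

\paragraph{(T1): Encoding the clusters}
We use the spill-over representation of~\cite{P}.
The appendix proves the variant that we need.

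\begin{lemma}\label{lem:code}
The pieces of each type $\tau$ can be encoded in $\log|\Pc_\tau|+O(1)$ bits with the following properties.
Each piece has a \emph{header}, an integer below $n^{1-\alpha}2^{O(\lambda)}$ that together with the type determines its pattern.
Each piece in the recursive splitting of a stored cluster has a \emph{handle} of $O(1)$ words.
From a handle we can compute in constant time the type and header of the piece and the handle of any subpiece.
This uses tables of $n^{1-\alpha}2^{O(\lambda)}$ bits.
\end{lemma}

\paragraph{(T2): Queries inside a cluster}
The segments of all pieces in the splitting of a cluster form a range-minimum tree over the depths, similar to the one in~\cite{NS}.

\begin{lemma}\label{lem:local}
With tables of $n^{1-\alpha}2^{O(\lambda)}$ bits, all operations on the forest of a cluster take $O(t)$ time.
Here ports are treated as childless nodes labeled $\bot$, and they are not counted by \op{leaf\_rank}.
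\end{lemma}

\paragraph{(T3): Queries across clusters}
This part needs only standard structures of linear size.

\begin{lemma}\label{lem:global}
With $O(n/m)$ further words, each operation on $\T$ reduces in $O(t)$ time to $O(1)$ operations inside clusters.
\end{lemma}

\paragraph{Putting the parts together}
By Lemmas~\ref{lem:entropy} and~\ref{lem:code}, part (T1) takes $\Hk_k+O(n\log\sigma/R)$ bits, including the types and addresses of the codes.
For small $c$ the tables take $n^{1-\alpha}2^{O(\lambda)}=O(n/R)$ bits.
Part (T3) takes $O(n\log\sigma/R)$ bits.
Since $\log B=\Theta(\log(\log n/\lambda))$, we obtain the following.

\begin{theorem}\label{thm:upper}
For every $\alpha>0$ there is $c>0$ such that the following holds.
Let $\sigma\le n^{1-\alpha}$, let $R\ge2$ be an integer, and suppose that $\lambda=k\log\sigma+\log R+\log\log n\le c\log n$.
Then every tree can be stored in $\Hk_k+O(n\log\sigma/R)$ bits so that all operations take time
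\[
O\left(1+\frac{\log R}{\log(\log n/\lambda)}\right).
\]
\end{theorem}

\begin{corollary}\label{cor:const}
Let $\sigma\le n^{1-\alpha}$. For every constant $t\ge1$ there is a structure with constant query time whose size is, for all $k\ge0$ simultaneously, at most
\[
\Hk_k+O\left(n\log\sigma\cdot\Bigl(\frac{k\log\sigma+\log\log n}{\log n}\Bigr)^{t}\right).
\]
\end{corollary}

\section{No succincter structure}\label{sec:lower}

We now work in the cell-probe model.
The query algorithm is deterministic and adaptive, it may depend arbitrarily on $n$, $\sigma$ and $k$, and only its probes to $w$-bit cells are counted.
In this section $t\ge1$ is the number of probes, and $H(\cdot)$ applied to a random variable is Shannon entropy.

\paragraph{Erasing cells}
Suppose that a block of queries shares a secret, which can be recovered even when a small fraction of the answers is lost.
If no cell is probed by many of these queries, then the secret survives the erasure of a random group of cells.
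This is possible only in a redundant memory.
So each scale of blocks needs popular cells of its own, and $t$ probes can serve only $O(t)$ scales.

\begin{lemma}\label{lem:erasure}
Let a random input $X$ be stored injectively in $S$ cells, and let every query in a set $\Q$ be answered with at most $t$ probes.
For each level $j=1,\dots,D$, let $\Q$ be partitioned into $N_j$ blocks of $s_j$ queries, where $s_{j+1}=Gs_j$ and $G\ge2$.
Let $X$ determine for each block $u$ a secret $Y_u\in\{0,1\}^b$, and whether $u$ is \emph{sound}. Assume that:
\begin{enumerate}[(L1)]
\item the secrets on each level are independent and uniform;
\item each block is sound with probability at least $7/8$;
\item each block $u$ has a decoder that, whenever $u$ is sound, computes $Y_u$ from the answers to any $31/32$ or more of its queries.
\end{enumerate}
Let $C_1=10^5$. If $D\ge C_1t$, $b\ge C_1t$ and $Gb\ge w$, then
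\[
Sw-H(X)\ge\frac{N_D\,b}{128\,t}.
\]
\end{lemma}

\paragraph{Writing a Markov process in labels}
Let $80\le\kappa\le\log n$ and $\ell=\lceil k/2\rceil$.
We write each state of a process as a codeword of $\ell$ labels.
A code of length $\ell$ is \emph{comma-free} if no codeword occurs in the concatenation of two codewords at an offset between $1$ and $\ell-1$.

\begin{lemma}\label{lem:commafree}
For any $\ell$ and $\sigma\ge2$ with $\ell\log\sigma\ge40$ there is a comma-free code of length $\ell$ over $\sigma$ letters with $\lfloor\sigma^{\ell/20}\rfloor$ words, any two of which differ in more than $\ell/4$ positions.
\end{lemma}

\begin{definition}[Window process]
A \emph{window process} consists of a fixed ordered tree $U$, whose nodes are called \emph{windows}, and a random state for each window.
There are at most $2^{\lfloor\kappa/40\rfloor}$ states, and the state of the root is fixed.
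The other states are drawn top-down from a fixed kernel $\pi(\cdot\mid\text{state of the parent})$, independently for different children.
The state of a window determines its degree, except possibly for the root and the last window in preorder.
We require the outcome to be uniform over $2^h$ possibilities.
\end{definition}

We turn an outcome into a labeled tree.
Replace each window by a path of $\ell$ nodes that spells the codeword of its state, and attach the children of the window to the last node of this path.
Then attach a path of $f=n-\ell|U|$ nodes with a fixed label below the last node in preorder.
The shape of the resulting tree does not depend on the outcome.

\begin{lemma}\label{lem:embed}
Each of these $2^h$ trees has $\Hk_k\le h+O((f+\ell)\log n)$.
The state of a window is determined by any $3\ell/4$ or more of its labels.
\end{lemma}

\paragraph{The hard trees}
A state has only $O(\kappa)$ bits.
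On a path, all the secrets that are relevant to a position must fit into one state, so each of $D$ levels gets only $O(\kappa/D)$ bits.
A tree can do better.
Every window draws a secret of $\Theta(\kappa)$ bits and encodes it with an error-correcting code.
It passes a random half of the codeword to each child, which passes on a half of that, and so on.
The states stay short, yet any large set of leaves below a window determines its entire secret.

\begin{theorem}\label{thm:lower}
There is a constant $C$ such that the following holds whenever $Ct\le\kappa\le\log n$.
Every structure that answers \op{label} with $t$ probes has redundancy at least
\[
\frac{n\log\sigma}{(2\log n/\kappa)^{Ct}} .
\]
\end{theorem}

\begin{theorem}\label{thm:string}
There is a constant $C$ such that the following holds whenever $Ct^2\log(2\log n/\kappa)\le\kappa\le\log n$.
If every string $S$ of length $n$ is stored in $nH_k(S)+r$ bits so that any letter can be read with $t$ probes, then
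\[
r\ge\frac{n\log\sigma}{(2t\log n/\kappa)^{Ct}} .
\]
The same bound holds for the redundancy of a structure that answers \op{label} on paths.
\end{theorem}

Theorem~\ref{thm:string} does not really depend on our naming of nodes.
With arbitrary names of $O(\log n)$ bits we can store the name of the leaf, and then \op{level\_ancestor} and \op{label} give access to the whole path.

\paragraph{The optimal trade-off}
For short contexts the difficulty comes from the shape of the tree.
P\v{a}tra\c{s}cu and Viola~\cite{PV} proved that answering rank queries on $n$ bits with $t$ probes requires $n+n/w^{O(t)}$ bits.
A simple reduction gives the next lemma.

\begin{lemma}\label{lem:rank}
For any $k$ and $\sigma$, if \op{leaf\_rank} is answered with $t$ probes and redundancy $r$, then $r+O(\sqrt n\log n)\ge n/\log^{O(t)}n$.
\end{lemma}

\begin{theorem}\label{thm:tight}
Fix $\alpha>0$ and $\varepsilon\in(0,1)$, and let $\sigma\le n^{1-\alpha}$.
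\begin{enumerate}[(a)]
\item Let $k,R$ satisfy the hypothesis of Theorem~\ref{thm:upper}, and let $\log R\le\max\{\kappa,\log^{1-\varepsilon}n\}$.
The optimal time for supporting all operations with redundancy $O(n\log\sigma/R)$ is
\[
\Theta\left(1+\frac{\log R}{\log\frac{\log n}{\kappa+1}}\right).
\]
\item Constant query time with redundancy $o(n\log\sigma)$ is possible if and only if $k=o(\log_\sigma n)$.
The same is true for random access to strings.
\end{enumerate}
\end{theorem}

\section{Conclusions and future work}

For labeled trees compressed to $\Hk_k$, every constant number of additional probes divides the redundancy by about $\log n/(\kappa+1)$, and in the range of Theorem~\ref{thm:tight} no structure does better.
The cases that we do not settle are listed at the start of the appendix.

\appendix
\begin{center}\Large\bfseries Appendix\end{center}

\section{Open problems}

Our tables are indexed by several contexts at once, so Theorem~\ref{thm:upper} needs $\kappa\le c\log n$ for a small constant $c$.
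For larger $\kappa$ we settle only the case of constant time.
Does the exponential trade-off extend to $\kappa=0.99\log n$?

Theorem~\ref{thm:tight} does not cover the case in which $\log R$ exceeds $\kappa$ and equals $\log^{1-o(1)}n$.
For rank, the corresponding gap was closed by Yu~\cite{Yu}.

For strings, the base of the exponent in our lower bound has an additional factor $t$, and we do not know whether it is needed.
Lastly, we have not treated the label-related operations of~\cite{G}, such as selecting the $i$-th child with a given label.

\section{Proofs for Section~\ref{sec:cluster}}

\begin{proof}[Proof of Lemma~\ref{lem:pieces}]
(a) There are at most $2\sigma^k$ contexts.
A type consists of at most three contexts and $O(1)$ integers of value $O(mR\log n)$, so it has $O(\lambda)$ bits.

A piece of a given type is determined by its binary shape, including the holes, and by the label or $\bot$ at each node.
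Indeed, the counter $s$ of a node is found by following right children until they end or reach a hole, whose state is known.
These counters determine the degrees by (S1), and the remaining parts of the states follow top-down.
Each child position is empty, a node or a hole.
So a type has at most $(9(\sigma+1))^{m_0}$ small pieces.
This is $O(\sigma)$ if $m_0=1$, and otherwise it is at most $\sigma^{5m_0}\le\sqrt n$.

(b) At most $B+1$ items are marked initially, and at most $2B+1$ after the closure.
The tree is binary, so there are $O(B)$ components.
If two marked items were children of nodes of one component, their lowest common ancestor would be an unmarked node of that component.
Hence a component has at most one hole, and it is a piece.
Each of its at most two segments is a preorder interval without marked nodes, so it has at most $\lceil x/B\rceil-1<x/B$ nodes.

(c) The states of roots and holes are unchanged, so the new tree obeys (S1) and (S2).
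Its segments are concatenations of segments of subpieces, in an order given by the pattern.
Thus the pattern determines its type.
The pattern also determines the preorder number of every marked subpiece, and each of these is again a single node.
So the initially marked nodes are the same subpieces as before.

The paths to two marked items can diverge only at a subpiece with two holes, which is a single node.
Therefore lowest common ancestors of marked items can be read from the pattern, and the closure marks the same subpieces as before.
The remaining subpieces are connected and pairwise non-adjacent, so they are the new components.
\end{proof}

\section{Proofs for Section~\ref{sec:entropy}}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
Let $\tau$ be a type without holes, with total cost $\gamma$.
Grow a random binary tree from the root state of $\tau$.
At a node with context $K$, draw the symbol from $q(\cdot\mid K)$, failing with the remaining probability, and create the children by (S1) and (S2).
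Each piece in $\Pc_\tau$ is the final result with probability at least $2^{-\gamma/R}$, and these events are disjoint.
Hence $\log|\Pc_\tau|\le\gamma/R$.

Now sum $\gamma/R$ over the clusters.
A port contributes at most $\log n+1/R$.
Any other node $v$ contributes at most $-\log\prob(l_v,d_v\mid K_v)-\log(1-1/n)+1/R$.
The total is at most $\Hk_k+n/R+O((n/m)\log n)$.
\end{proof}

\section{Proofs for Section~\ref{sec:app}}

\begin{proof}[Proof of Lemma~\ref{lem:code}]
We represent a piece of type $\tau$ by a string of exactly $M_\tau$ bits and a \emph{spill} in $\{0,\dots,V_\tau-1\}$, where $V_\tau\le2m$.
The construction is by induction on the number $x$ of nodes, and it maintains
\begin{equation}\label{eq:spill}
V_\tau2^{M_\tau}\le(1+1/m)^{4x-2}\,|\Pc_\tau| .
\end{equation}
As $x\le2m$, the string and the spill together take $\log|\Pc_\tau|+O(1)$ bits.

\emph{Construction.}
For a pattern $\pi$ of type $\tau$ with subpiece types $\tau_i$, put $M_\pi=\sum_iM_{\tau_i}$ and $V_\pi=\prod_iV_{\tau_i}$.
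For small pieces these are $0$ and $1$.
Let
\[
A=\sum_\pi V_\pi,\qquad W=\sum_\pi V_\pi2^{M_\pi},\qquad L=\max\{0,\lfloor\log(W/(mA))\rfloor\}.
\]
By Lemma~\ref{lem:pieces}, $A=O(n^{1-\alpha})$ for small pieces.
For large pieces $A=2^{O(B\lambda)}\le\sqrt n$, by the choice of $\delta$.

Concatenate the strings of the subpieces.
Call the first $\max\{0,M_\pi-L\}$ bits the \emph{overflow}.
Call the rest, padded at the end to $L$ bits, the \emph{body}.
Number consecutively all possible triples (pattern, spills of the subpieces, overflow).
The number of the triple of a piece is its header.
The count of headers is
\[
J=\sum_\pi V_\pi2^{\max\{0,M_\pi-L\}}.
\]
If $L=0$, then $J=W<2mA$.
Otherwise $mA\le W2^{-L}<2mA$ and $J\le W2^{-L}+A$.
In both cases $J\le3mA$ and $J2^L\le(1+1/m)W$.

Let $p_\tau=\max\{0,\lfloor\log(J/m)\rfloor\}$.
The string of the piece consists of the $p_\tau$ low bits of the header followed by the body.
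The spill is the high part of the header.
Thus $M_\tau=p_\tau+L$ and $V_\tau=\lceil J/2^{p_\tau}\rceil\le2m$.
Moreover $V_\tau2^{p_\tau}\le(1+1/m)J$, so $V_\tau2^{M_\tau}\le(1+1/m)^2W$.

For small pieces $W=|\Pc_\tau|$.
A large piece has at least two subpieces.
So the induction hypothesis and the bijection given by Lemma~\ref{lem:pieces}(c) yield $W\le(1+1/m)^{4x-4}|\Pc_\tau|$.
This proves~\eqref{eq:spill}.

\emph{Access.}
For every type and header, a table stores the overflow and the type, spill and string offset of each subpiece.
It also stores $M_\tau$ and $p_\tau$ for every type.
A handle consists of the type, the spill, an explicit prefix of the string, and the address in memory of the remainder of the string.
For a whole cluster the prefix is empty.

To descend, we read the first $p_\tau$ bits of the string, recover the header, and put the overflow in front of the body.
The string of a subpiece is a substring of the result.
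So it is again an explicit prefix followed by a range of memory.

It remains to bound the length $\nu$ of the prefix.
Let $y$ be the length of the overflow.
Then $V_{\tau_i}2^y\le J\le V_\tau2^{p_\tau}$, and the new prefix has length $\nu'\le\max\{0,\nu-p_\tau\}+y$.
Hence
\[
\nu'+\log V_{\tau_i}\le\max\{\nu,p_\tau\}+\log V_\tau .
\]
By induction $\nu+\log V_\tau$ never exceeds $\max_{\tau'}(p_{\tau'}+\log V_{\tau'})=O(\log n)$.
So a handle has $O(1)$ words, and a step takes constant time.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Arrange the segments in a tree whose root is the only segment of the cluster.
The children of a segment of a large piece are the nonempty segments of subpieces that compose it.
The children of a segment of a small piece are its nodes.
This tree has height $O(t)$, and by Lemma~\ref{lem:code} we can descend one level in constant time.

The pattern determines the four values of every child.
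For each type, header and segment we tabulate the child that contains a given position.
For each range of consecutive children we also tabulate:
\begin{itemize}
\item the four values of their union;
\item the first and the last child whose least depth is at most a given number;
\item the child that contains the $i$-th node of least depth, and the rank of that node in it.
\end{itemize}
For small pieces we store the symbols as well.
All arguments have $O(\lambda)$ bits, so this takes $2^{O(\lambda)}$ bits per header.

An interval of positions is a union of $O(t)$ ranges of siblings, which are found along the paths to its two ends.
Using at most one more descent, we can therefore find the following in $O(t)$ time:
the symbol and depth at a position, the four values of an interval, its $i$-th node of least depth, and its first or last node of depth at most a given number.

These primitives give all operations.
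The ancestor of $v$ at depth $e$ is the last node up to $v$ with depth at most $e$.
The subtree of $v$ ends just before the first later node whose depth is at most that of $v$, or at the end of the cluster.
The children of $v$ are the nodes of least depth among its proper descendants, and the roots are the nodes of least depth in the whole cluster.
So we can rank and select both.
Finally, let $u<v$, and let $e$ be the least depth in $(u,v]$.
If $e=0$, then $u$ and $v$ lie in different trees of the forest.
Otherwise their lowest common ancestor is the ancestor of $v$ at depth $e-1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:global}]
We use fusion trees~\cite{FW}, which answer predecessor queries on $s$ keys in $O(s)$ words and $O(1+\log s/\log w)$ time.
Call a set of integers \emph{dense} if consecutive elements differ by at most $2m$.
Such a set can be searched in linear space and time $O(1+\log m/\log w)=O(t)$: cut its range into buckets of width $m$, and keep a fusion tree and a prefix count for each bucket.

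\emph{Names of nodes.}
A \emph{run} is a maximal interval of the preorder of $\T$ that lies in one cluster.
By (C2) and (C3), a run ends at a port or at the last node of its cluster, and every port ends a run.
So there are $O(n/m)$ runs.
Their starting points form a dense set in $\T$, and also within each cluster.
This lets us convert between global and local preorder numbers in $O(t)$ time.

For each run we store the number of leaves before it.
For each port we store its label, degree and last descendant.
For each cluster $F$ we store the depth $\mathrm{key}(F)$ of its roots, their parent port, and the child rank of the first root.
For a fixed port, these child ranks form a dense set.

This gives \op{label}, \op{degree}, \op{depth}, \op{leaf\_rank}, \op{parent}, \op{childrank} and \op{child} directly.
For \op{subtree\_size} we find the last descendant within the cluster, and if it is a port we take the last descendant stored for it.

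\emph{Ancestors.}
Let $\T'$ be the tree of clusters.
Keys grow by at least $1$ and at most $2m$ along its edges.
For $0\le e<\mathrm{key}(F)$, let $\mathrm{up}(F,e)$ be the highest ancestor of $F$, possibly $F$ itself, whose key exceeds $e$.
This is a weighted ancestor query, and we answer it in the usual way~\cite{KL}.

Decompose $\T'$ into heavy paths.
The keys on a heavy path form a dense set, so it suffices to find the right path.
Call a node of $\T'$ \emph{big} if its subtree has more than $\log n$ nodes.
There are $O(|\T'|/\log n)$ lowest big nodes.
Each of them stores in a fusion tree the keys of the tops of the $O(\log n)$ heavy paths above it.
Every big node points to a lowest big descendant, and its queries are answered there.

Every maximal subtree of non-big nodes keeps its keys in a fusion tree.
Each of its nodes keeps a bit mask of its ancestors in that subtree, in the order of keys.
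This finds the answer in constant time when it lies in the subtree.
Otherwise we pass the query to the big parent of the subtree.
In total, $\mathrm{up}$ takes $O(|\T'|)$ words and $O(t)$ time.

Let $v$ lie in $F$.
If $e\ge\mathrm{key}(F)$, the ancestor of $v$ at depth $e$ lies in $F$.
Otherwise it is an ancestor of the parent port of $\mathrm{up}(F,e)$, and it lies in the cluster of that port.

For \op{lca}, we find the lowest common ancestor $F$ of the two clusters in $\T'$, in constant time and linear space~\cite{BF}.
An argument that lies in a cluster $F'\ne F$ is replaced by the parent port of $\mathrm{up}(F',\mathrm{key}(F))$.
We then ask the query inside $F$.
If the two nodes lie in different trees of $F$, the answer is the parent port of $F$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:const}]
Fix $k$ and put $\beta=\log n/(\kappa+\log\log n)$.
If $\beta$ exceeds a large enough constant, apply Theorem~\ref{thm:upper} with $R=\lceil\beta^t\rceil$.
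Then $\lambda\le(t+2)(\kappa+\log\log n)$, so $\log n/\lambda\ge\max\{1/c,\sqrt\beta\}$, and the time is $O(t)$.
Otherwise the claimed redundancy is $\Omega(n\log\sigma)$.
We then apply the theorem with $k=0$ and $R=2$, which uses $O(n\log\sigma)$ bits in total.
Of the structures obtained for the different values of $k$, we keep the smallest.
\end{proof}

\section{Proofs for Section~\ref{sec:lower}}

\begin{proof}[Proof of Lemma~\ref{lem:erasure}]
Let $Z$ be the content of the memory, and put $\Delta=Sw-H(Z)=Sw-H(X)$.
Put $\epsilon=5t/D$ and $g=64t$.

\emph{Choosing a level.}
Let $p(z)$ be the number of queries in $\Q$ that probe cell $z$ on input $X$.
Then $\sum_zp(z)\le t|\Q|$.
For a cell with $p(z)>0$, define
\[
\phi_j(z)=\min\left\{\frac{p(z)}{s_j},\ 1,\ \frac{Gs_j}{p(z)}\right\};
\]
the other cells play no role in the sums below.
We have $\sum_j\phi_j(z)\le5$.
Indeed, the levels with $s_j>p(z)$ contribute a geometric series with sum at most $2$, and so do the levels with $Gs_j\le p(z)$, while at most one level remains.
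Hence we can fix a level $j$ such that
\begin{equation}\label{eq:level}
\E\sum_zp(z)\phi_j(z)\le\epsilon|\Q|=\epsilon s_jN_j .
\end{equation}
From now on all blocks are on level $j$.

Call $z$ \emph{heavy} if $p(z)\ge Gs_j$, and \emph{light} otherwise.
A heavy cell contributes $Gs_j$ to the sum in~\eqref{eq:level}.
So the expected number of heavy cells is at most $\epsilon N_j/G$.

Let $\omega_u(z)$ be the fraction of the queries of block $u$ that probe $z$.
Then $\sum_u\omega_u(z)=p(z)/s_j$, and for a light cell $\omega_u(z)\le\min\{1,p(z)/s_j\}=\phi_j(z)$.
So~\eqref{eq:level} also gives
\begin{equation}\label{eq:light}
\E\sum_u\sum_{z\text{ light}}\omega_u(z)^2\le\epsilon N_j .
\end{equation}

\emph{Choosing the groups.}
Assign each address to one of $g$ groups, uniformly and independently of the other addresses and of $X$.
Say that a pair $(u,a)$ \emph{fails} if the sum of $\omega_u(z)$ over the light cells of group $a$ exceeds $1/32$.
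For fixed $X$ this sum has mean at most $t/g=1/64$ and variance at most $\frac1g\sum_{z\text{ light}}\omega_u(z)^2$.
By Chebyshev's inequality and~\eqref{eq:light}, the expected number of failing pairs is at most $64^2\epsilon N_j$.
Fix an assignment for which this bound holds, with the expectation now taken over $X$ alone.

Let $Z_a$ be the contents of group $a$, of length $|Z_a|$ bits.
Let $Z_{-a}$ be the contents of all other groups, and $Z_{<a}$ those of the earlier groups.
Let $W_a$ list the addresses and contents of the heavy cells in group $a$.
Such a list has a prefix-free code with $2w+1$ bits per cell and one final bit.
As $w\le Gb$, this gives
\begin{equation}\label{eq:heavy}
\sum_aH(W_a)\le g+3w\epsilon N_j/G\le g+3\epsilon N_jb .
\end{equation}

\emph{Recovering the secrets.}
Let $Y$ consist of the set of sound blocks and the secrets of these blocks.
Together with the secrets of the other blocks, $Y$ determines all secrets on level $j$.
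By (L1) and (L2), $H(Y)\ge\frac78N_jb$.

Given $Z_{-a}$ and $W_a$, we can simulate each query until it either finishes or probes a light cell of group $a$.
In particular, we see in which blocks more than $1/32$ of the queries are stuck, and for each such block $u$ the pair $(u,a)$ fails.
By (L3), we can recover $Y$ if we are also told the secrets of these blocks and one soundness bit per block.
Therefore
\begin{equation}\label{eq:recover}
\sum_aH(Y\mid Z_{-a},W_a)\le gN_j+64^2\epsilon N_jb .
\end{equation}

\emph{Comparing entropies.}
For every group $a$ we have
\[
|Z_a|-\Delta\ \le\ H(Z_a\mid Z_{-a})\ \le\ H(W_a)+H(Y\mid Z_{-a},W_a)+H(Z_a\mid Y,Z_{<a}).
\]
The first inequality holds because $H(Z_{-a})\le Sw-|Z_a|$.
The second is the chain rule, with some conditioning dropped.

Sum over $a$.
The left side becomes $Sw-g\Delta$.
The last terms add up to $H(Z\mid Y)=H(Z)-H(Y)\le Sw-H(Y)$, because $Z$ determines $Y$.
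With~\eqref{eq:heavy} and~\eqref{eq:recover} we get
\[
\tfrac78N_jb\le H(Y)\le g\Delta+2gN_j+4099\,\epsilon N_jb .
\]
The choice of $C_1$ gives $2g\le b/8$ and $4099\,\epsilon\le1/4$.
Hence $g\Delta\ge N_jb/2\ge N_Db/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:commafree}]
Choose the words independently and uniformly at random.
If two words agree in $A$ positions, then $\E\,\sigma^{A}=(2-1/\sigma)^\ell\le\sigma^{0.6\ell}$.
So $A\ge3\ell/4$ has probability at most $\sigma^{-0.15\ell}$.

Now fix three words, not necessarily distinct, and an offset between $1$ and $\ell-1$.
For the third word to occur at this offset in the concatenation of the first two, each of its $\ell$ letters must equal a letter at a different position of some word.
The graph of these equalities has at least $\ell$ non-isolated vertices, so it has a spanning forest with at least $\ell/2$ edges.
The probability is therefore at most $\sigma^{-\ell/2}$.

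By the union bound, the construction fails with probability at most $\sigma^{-0.05\ell}+\ell\sigma^{-0.35\ell}$.
This is less than $1$ when $\ell\log\sigma\ge40$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
We have $\ell\log\sigma\ge\kappa/2\ge40$, so Lemma~\ref{lem:commafree} provides a codeword for every state.
The second claim follows from the distance of the code.

Consider a node in a window other than the root.
Since $k\ge2\ell-1$, its context contains the whole codeword of the parent window, followed by the preceding labels of its own window.
The code is comma-free, so the codeword of the parent is the last occurrence of a codeword in the context.
Thus the context determines the state of the parent and the prefix of the current codeword.

Let $q_0(l,d\mid K)$ give each letter its conditional probability of extending this prefix, under the kernel $\pi$.
The degree is $1$ unless the letter completes a codeword, in which case it is the degree prescribed by the state.
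On contexts that cannot be parsed in this way, put $q_0=0$.

Call a node \emph{exceptional} if it lies in the root window, is the last node of the last window, or is one of the $f$ added nodes.
The product of $q_0$ over the other nodes is at least the probability of the outcome, which is $2^{-h}$.
Apply Lemma~\ref{lem:gibbs} with
\[
q=(1-1/n)\,q_0+1/(\sigma n^2)\qquad(0\le d<n).
\]
The exceptional nodes cost $O(\log n)$ bits each, and the others cost at most $h+2$ bits in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\mu$ be the integer with $\kappa/800<2^\mu\le\kappa/400$, and put
\[
b=\lfloor2^\mu/20\rfloor,\qquad D=C_1t,\qquad G=\max\{258,\lceil w/b\rceil\}.
\]
For large $C$ we have $b=\Theta(\kappa)$ and $b\ge C_1t$.
Also $D\log G=O((\kappa/C)\log(2w/\kappa))=O(w/C)$, so $G^D\le n^{1/10}$.
Lemma~\ref{lem:commafree} with $\sigma=2$ gives a code $E$ that maps $b$ bits to $2^\mu$ bits and has distance more than $2^\mu/4$.
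We index the bits of a codeword by $\{0,1\}^\mu$.

\emph{The process.}
The root of $U$ has $N$ children, and each of them is the root of a complete $G$-ary tree of height $D$.
We take $N$ as large as possible subject to $\ell|U|\le n$.
Then $N=\Omega(n/(\ell G^D))$ and $f\le2\ell G^D$.

The root has a special state and is ignored below.
Every other window $v$ draws a uniform secret $Y_v\in\{0,1\}^b$ and a uniform coin, all independently.
Let $u$ be the ancestor of $v$ at distance $s\ge0$.
List the $s$ coins on the path from $u$ to $v$, excluding the coin of $u$.
The \emph{share} of $u$ at $v$ consists of those bits of $E(Y_u)$ whose index begins with the first $\min\{s,\mu\}$ of these coins.
The state of $v$ consists of its height, the coins of $v$ and its ancestors, and the shares at $v$ of $v$ and its ancestors.

The shares have at most $2^{\mu+1}+D$ bits in total.
So the number of states is at most $2^{2^{\mu+1}+3D+4}\le2^{\lfloor\kappa/40\rfloor}$.
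Given the state of its parent, the state of $v$ corresponds bijectively to the secret and the coin of $v$.
The height determines the degree.
Hence this is a window process, with $h=(b+1)(|U|-1)$.

\emph{The blocks.}
Let $\Q$ consist of the \op{label} queries to the nodes of the leaf windows.
A window $u$ of height $j\in\{1,\dots,D\}$ defines a block of level $j$, made of the queries below $u$, with secret $Y_u$.
Then $N_D=N$, and (L1) holds.

Put $s=\min\{j,\mu\}$.
Given the outcome, let $\nu$ be the distribution of the first $s$ coins below $u$ on the path to a uniformly random leaf window below $u$.
Call $u$ sound if $\nu$ is within $L_1$-distance $1/4$ of the uniform distribution $\upsilon$ on $\{0,1\}^s$.

Two independent random paths share exactly $i$ of their first $s$ windows with probability at most $G^{-i}$.
In that case their coins agree with probability $2^{i-s}$.
Therefore
\[
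\E\sum_y\nu(y)^2\le\sum_{i=0}^sG^{-i}2^{i-s}\le2^{-s}\frac{G}{G-2},
\]
and by the Cauchy--Schwarz inequality
\[
\E\|\nu-\upsilon\|_1^2\le2^s\,\E\sum_y\nu(y)^2-1\le\frac2{G-2}\le\frac1{128}.
\]
Markov's inequality now gives (L2).

Suppose that $u$ is sound and that at most $1/32$ of the answers in its block are missing.
Then at most $1/8$ of its leaf windows miss more than $\ell/4$ labels.
We decode the states of all the others.
The strings in $\{0,1\}^s$ that belong to none of the decoded leaves have measure at most $1/8$ under $\nu$, and hence at most $1/4$ under $\upsilon$.
So the decoded shares contain at least $3/4$ of the bits of $E(Y_u)$, and they determine $Y_u$.
This is (L3).

\emph{The bound.}
Take a structure with redundancy $r$.
By Lemma~\ref{lem:embed}, it stores each of the $2^h$ trees in $S$ cells, padding with zeros if necessary, where
\[
Sw\le h+r+O(n^{1/10}\log^2n).
\]
The memory determines all labels, and hence the outcome $X$.
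Lemma~\ref{lem:erasure} and the bound $b=\Omega(\ell\log\sigma)$ give
\[
r+O(n^{1/10}\log^2n)\ \ge\ \frac{Nb}{128\,t}\ =\ \Omega\left(\frac{n\log\sigma}{t\,G^D}\right).
\]
The right side is $\Omega(n^{9/10}/\log n)$, so the additive term is negligible.
Finally, $tG^D=(2\log n/\kappa)^{O(t)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:string}]
Put $D=C_1t$, $b=\lfloor\kappa/(100D)\rfloor$ and $G=\max\{2,\lceil w/b\rceil\}$.
For large $C$, the hypothesis gives $b\ge C_1t$ and $D\log G\le\kappa/100$.
In particular $G^D\le n^{1/100}$.

Let $U$ be a path that consists of the root and $NG^D$ further windows, with $N$ as large as possible subject to $\ell|U|\le n$.
For $j=1,\dots,D$, cut these further windows into intervals of $G^j$ windows.
Give every interval an independent uniform secret of $b$ bits.
The state of a window consists of its index modulo $G^D$ and the secrets of the $D$ intervals that contain it.

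There are at most $G^D2^{Db}+1\le2^{\lfloor\kappa/40\rfloor}$ states.
The index tells which secrets are drawn afresh at the next window, so this is a window process.
The resulting labeled trees are paths, and their strings satisfy $nH_k(S)\le\Hk_k$.

The blocks of level $j$ are the queries to the intervals of $G^j$ windows, and we declare all blocks sound.
If at most $1/32$ of the answers in a block are missing, then one of its windows can be decoded, and its state contains the secret.
So (L1)--(L3) hold.
As in the previous proof, but with $b=\Omega(\ell\log\sigma/t)$, we obtain $r=\Omega(n\log\sigma/(t^2G^D))$.
Since $G=O(t\log n/\kappa)$, the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
Let $a=\lceil\sqrt n\rceil$, and let $x$ be a bit string of length $n'=n-10a$.
Define the excess of a string as the number of ones minus the number of zeros.
Cut $x$ into blocks of length at most $a$.
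Complement some of them, greedily from left to right, so that the excess of the prefix lies in $[-a,a]$ at the end of every block.
Every prefix of the resulting string $x'$ has excess in $[-2a,2a]$.

Let $n_1\in\{n-1,n\}$ be odd.
We can choose $i,j\ge0$ so that $1^{2a}x'1^i0^j$ has length $n_1$ and excess $-1$.
All its proper prefixes have nonnegative excess.
So it is the preorder description of a tree in which $1$ stands for a node with two children and $0$ for a leaf.
If $n$ is even, add a root with one child.
Give all nodes the same label.
By Lemma~\ref{lem:gibbs}, this tree has $\Hk_k\le n+O(\log n)$.

For every block we store whether it was complemented, and the ranks of its start in $x$ and in $x'$.
A rank query on $x$ then takes $O(1)$ probes and one \op{leaf\_rank} query.
The total space is $n'+r+O(\sqrt n\log n)$ bits, and the theorem of~\cite{PV} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
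(a) Suppose first that $\kappa\le\log^{1-\varepsilon}n$.
Then $\lambda=O(\log^{1-\varepsilon}n)$, so both the claimed time and the time in Theorem~\ref{thm:upper} are $\Theta(1+\log R/\log\log n)$.
Conversely, Lemma~\ref{lem:rank} shows that $t$ probes require $O(n\log n/R)\ge n/\log^{O(t)}n$.
This means that $\log R=O(t\log\log n)$.

Otherwise $\log R\le\kappa$ and $\kappa+1\le\lambda\le3\kappa$, so Theorem~\ref{thm:upper} gives the claimed time.
Conversely, consider a structure that makes $t$ probes.
Either $t>\kappa/C\ge(\log R)/C$, or Theorem~\ref{thm:lower} applies and gives $(2\log n/\kappa)^{Ct}=\Omega(R)$.
In both cases the claimed lower bound follows.

(b) If $k=o(\log_\sigma n)$, use Corollary~\ref{cor:const}.
For strings, note that on a path the degrees contribute only $O(\log n)$ bits to $\Hk_k$.

Otherwise $\kappa=\Omega(\log n)$ for infinitely many $n$.
The entropies do not increase with $k$, so we may decrease $k$ until $\kappa\le\log n$, keeping $\kappa=\Omega(\log n)$.
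For constant $t$, Theorems~\ref{thm:lower} and~\ref{thm:string} then give redundancy $\Omega(n\log\sigma)$.
\end{proof}

\end{document}
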